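\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\rr}{{\mathbb{R}}}
\newcommand{\nn}{{\mathbb{N}}}
\newcommand{\E}{{\mathbb{E}}}
\newcommand{\PP}{{\mathbb{P}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\e}{\varepsilon}
\newcommand{\dd}{{\rm d}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\indiq}{{\bf 1}}
\newcommand{\jv}{\langle v\rangle}
\newcommand{\vip}{\vskip.15cm}

\begin{document}

\title[Uniqueness for the Landau hierarchy]{Uniqueness for the Landau hierarchy with Coulomb potential}
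\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove existence and uniqueness for the infinite BBGKY hierarchy of the homogeneous Landau equation with Coulomb potential, among families whose Fisher information per particle is integrable in time. The limit points of the Kac particle system belong to this class, because the Fisher information decreases along the Kac master equation. The main step is to show that a time-integrable Fisher information is a uniqueness criterion for the Landau equation itself, even if no entropy inequality is assumed.
\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{The homogeneous Landau equation}
In a spatially homogeneous plasma, the density $f_t(v)$ of particles with velocity $v\in\rr^3$ solves
\begin{equation}\label{le}
\partial_t f=\dv\big[(a*f)\nabla f-(b*f)f\big],
\end{equation}
where
$$
a(z)=\frac{|z|^2{\rm Id}-z\otimes z}{|z|^3},\qquad b(z)=\dv a(z)=-\frac{2z}{|z|^3},\qquad \dv b=-8\pi\delta_0 .
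$$
We write $\cP(E)$ for the set of probability measures on $E$, with the weak topology, and we identify a measure with its density when it has one. We set $\jv=(1+|v|^2)^{1/2}$ and $m_k(f)=\int\jv^kf(\dd v)$. The Fisher information per particle of $F\in\cP((\rr^3)^n)$ is
$$
I_n(F)=\frac1n\int\frac{|\nabla F|^2}{F}=\frac4n\int|\nabla\sqrt F|^2
$$
if $F$ has a density such that $\sqrt F\in H^1$, and $I_n(F)=\infty$ otherwise. We put $I=I_1$. Guillen and Silvestre~\cite{GS} discovered that $I$ decreases along smooth solutions of~\eqref{le}, and deduced that these do not blow up.

\vip
For $\phi\in C^2_b(\rr^3)$ and $v\neq w$, let
$$
\cA\phi(v,w)=\frac12a(v-w):\big(D^2\phi(v)+D^2\phi(w)\big)+b(v-w)\cdot\big(\nabla\phi(v)-\nabla\phi(w)\big),
$$
so that
\begin{equation}\label{bA}
|\cA\phi(v,w)|\le C\|D^2\phi\|_\infty|v-w|^{-1}.
\end{equation}

\begin{defi}\label{dfsol}
Let $T>0$. A path $f\in C([0,T],\cP(\rr^3))$ is a weak solution to~\eqref{le} if $\int_0^T\langle f_t^{\otimes2},|v-w|^{-1}\rangle\dd t<\infty$ and if, for all $\phi\in C^2_c(\rr^3)$ and all $t\in[0,T]$,
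\begin{equation}\label{wle}
\langle f_t,\phi\rangle=\langle f_0,\phi\rangle+\int_0^t\langle f_s^{\otimes2},\cA\phi\rangle\,\dd s.
\end{equation}
We denote by $\cS_T$ the set of weak solutions such that $\int_0^TI(f_t)\dd t<\infty$.
\end{defi}

\subsection{The Kac particle system}
For $\e\in(0,1]$, let $\alpha_\e(r)=(\e^2+r^2)^{-3/2}$ and $a_\e(z)=\alpha_\e(|z|)(|z|^2{\rm Id}-z\otimes z)$. The Kac system associated with~\eqref{le} is the diffusion in $(\rr^3)^N$ with generator
$$
\cL_{N,\e}=\frac1{N-1}\sum_{1\le i<j\le N}Q^\e_{ij},\qquad Q^\e_{ij}=(\nabla_i-\nabla_j)\cdot a_\e(v_i-v_j)(\nabla_i-\nabla_j).
$$
It conserves momentum and energy, and its law $F^N_t$ solves the master equation
\begin{equation}\label{me}
\partial_tF^N_t=\cL_{N,\e}F^N_t.
\end{equation}
We only consider laws which are symmetric under permutations of the particles, and we call $F^{N,n}_t$ the marginal of $F^N_t$ on the first $n$ particles.

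\subsection{The Landau hierarchy}
If $N\to\infty$ and $\e\to0$ with $n$ fixed, the equations for the marginals formally become the Landau hierarchy
\begin{equation}\label{lh}
\partial_tf^n=\sum_{i=1}^n\nabla_i\cdot\int_{\rr^3}a(v_i-v_{n+1})(\nabla_i-\nabla_{n+1})f^{n+1}\,\dd v_{n+1},\qquad n\ge1.
\end{equation}
A family $\bff=(f^n)_{n\ge1}$ is called \emph{consistent} if each $f^n\in\cP((\rr^3)^n)$ is symmetric and is a marginal of $f^{n+1}$. By the Hewitt--Savage theorem~\cite{HS}, there is then a unique $\pi\in\cP(\cP(\rr^3))$ such that $f^n=\int\mu^{\otimes n}\pi(\dd\mu)$ for all $n$. We call it the de Finetti measure of $\bff$, and we set
$$
\cI(\bff)=\sup_{n\ge1}I_n(f^n).
$$

\begin{defi}\label{dfh}
A solution to~\eqref{lh} on $[0,T]$ is a path $(\bff_t)_{t\in[0,T]}$ of consistent families such that each $t\mapsto f^n_t$ is weakly continuous, such that
\begin{equation}\label{cond}
\int_0^T\cI(\bff_t)\,\dd t<\infty,
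\end{equation}
and such that for all $n\ge1$, all $\varphi=\phi_1\otimes\dots\otimes\phi_n$ with $\phi_i\in C^2_c(\rr^3)$ and all $t\in[0,T]$,
\begin{equation}\label{wlh}
\langle f^n_t,\varphi\rangle=\langle f^n_0,\varphi\rangle+\sum_{i=1}^n\int_0^t\Big\langle f^{n+1}_s,\ \cA\phi_i(v_i,v_{n+1})\prod_{\ell\le n,\,\ell\ne i}\phi_\ell(v_\ell)\Big\rangle\dd s.
\end{equation}
\end{defi}

This is the usual weak form of~\eqref{lh}, symmetrized in $(v_i,v_{n+1})$. The integrals converge by~\eqref{bA}, \eqref{cond} and Lemma~\ref{pfish}-(b) below.

\subsection{Main results}
Our main result is the well-posedness of the hierarchy. The initial condition need not be factorized.

\begin{thm}\label{main}
Let $T>0$ and let $\bff_0$ be a consistent family such that $\cI(\bff_0)<\infty$ and $m_k(f_0^1)<\infty$ for some $k>12$.
\vip
(i) There is exactly one solution $(\bff_t)_{t\in[0,T]}$ to~\eqref{lh} starting from $\bff_0$, and $t\mapsto\cI(\bff_t)$ is nonincreasing.
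\vip
(ii) Let $\e_N\to0$, and let $F^N_0\in\cP((\rr^3)^N)$ be symmetric, with
\begin{equation}\label{hypN}
\sup_{N\ge2}\big[I_N(F^N_0)+m_2(F_0^{N,1})\big]<\infty\quad\text{and}\quad F^{N,n}_0\to f^n_0\ \text{ weakly for all }n\ge1.
\end{equation}
Let $F^N_t$ be the law of the Kac system with $\e=\e_N$ and initial law $F^N_0$. Then $F^{N,n}_t\to f^n_t$ in $L^1((\rr^3)^n)$, for all $n\ge1$ and all $t\in[0,T]$.
\end{thm}

It rests on a uniqueness result for the Landau equation, which also identifies the solution.

\begin{thm}\label{pde}
Let $T>0$ and $k>12$, and set $\kappa=3k/(4k-12)\in(0,1)$. For each $f_0\in\cP(\rr^3)$ such that $I(f_0)+m_k(f_0)<\infty$, there is exactly one $f\in\cS_T$ starting from $f_0$. The map $t\mapsto I(f_t)$ is nonincreasing, and $\sup_{t\in(0,T]}t^\kappa\|f_t\|_\infty<\infty$.

Write $f_t=S_tf_0$. If $\pi_0$ is the de Finetti measure of $\bff_0$, the solution of Theorem~\ref{main} is
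\begin{equation}\label{rep}
f^n_t=\int_{\cP(\rr^3)}(S_t\mu)^{\otimes n}\,\pi_0(\dd\mu).
\end{equation}
\end{thm}

For bounded factorized data, no moment beyond the energy is needed as long as a bounded solution exists.

\begin{thm}\label{ws}
Let $g$ be a weak solution to~\eqref{le} with $\sup_{t\in[0,T]}[m_2(g_t)+\|g_t\|_\infty]<\infty$. Any solution to~\eqref{lh} on $[0,T]$ such that $f^n_0=g_0^{\otimes n}$ for all $n$ satisfies $f^n_t=g_t^{\otimes n}$ for all $n$ and all $t\in[0,T]$.
\end{thm}

Such bounded solutions exist globally for wide classes of data, see~\cite{GS,GGL,Ji} and~\cite[Remark~1.2]{FW}. See also the recent a priori bound of Xu~\cite{Xu}.

\vip
Uniqueness for infinite hierarchies was studied by Spohn~\cite{Spohn} for the Vlasov equation, and by Arkeryd, Caprino and Ianiro~\cite{ACI} and Mischler and Mouhot~\cite{MM} for the Boltzmann equation. The hierarchy method is applied to the Landau equation with hard potentials in~\cite{Guo}. In the Coulomb case, Miot, Pulvirenti and Saffirio~\cite{MPS} showed that a regularized Kac system converges, along subsequences, to a solution of the hierarchy in a weak sense. Carrillo and Guo~\cite{CG} removed the regularization by proving that the Fisher information decreases along the master equation. Both works leave uniqueness open.

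\vip
Propagation of chaos was later obtained by avoiding this question. Feng and Wang~\cite{FW} use a duality method (see~\cite{FW2} for a quantitative result), and Tabary~\cite{T1} uses the dissipation of the Fisher information of the particle system. These arguments identify the limit of one given approximation, and do not apply to an arbitrary solution of~\eqref{lh}. Uniqueness for the hierarchy is recorded as an open problem in the introductions of~\cite{FW} and~\cite{T1}, and we know of no result on it in the Coulomb case.

\vip
In Theorem~\ref{pde}, the existence of a solution with decreasing Fisher information is known~\cite{GS,GGL,Ji}. The novelty is the uniqueness class. Fournier~\cite{F} proved uniqueness in $L^1_tL^\infty_v$. The criteria of Chern and Gualdani~\cite{ChG} and of Alonso, Bagland, Desvillettes and Lods~\cite{ABDL} involve weighted $L^q_tL^p_v$ norms with $\frac2q+\frac3p\le2$. The Lebesgue bound available in $\cS_T$ is $L^1_tL^3_v$, for which $\frac2q+\frac3p=3$. The weak-strong uniqueness theorem of Tabary~\cite{T2} needs no such norm, but it assumes the entropy inequality, which a solution to~\eqref{lh} does not provide a priori.

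\begin{rk}
The exponent $12$ is probably not optimal. We do not know whether uniqueness persists without~\eqref{cond}. The regularization $\e_N>0$ only serves to define the particle system: the proof of Theorem~\ref{main}-(ii) applies to any weakly continuous symmetric weak solutions of~\eqref{me} with $\e=0$ whose energy and Fisher information per particle are bounded uniformly in $N$ and $t$.
\end{rk}

\subsection{Strategy of the proof}
We start from the method used by Fournier and Mischler~\cite{FM} for the Boltzmann equation with moderately soft potentials, which builds on~\cite{FHM,HM}. The Fisher information decreases along the master equation. In the limit, this gives a random solution $(\mu_t)$ of the kinetic equation such that $\sup_t\E[I(\mu_t)]<\infty$. Hence $t\mapsto I(\mu_t)$ is a.s.\ integrable, and one concludes by a uniqueness theorem. Two ingredients are missing in our setting.

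\vip
First, a solution to~\eqref{lh} comes with no trajectories. We recover them from the superposition principle of Ambrosio and Trevisan~\cite{AT}. Principles of this kind were used by Ammari, Liard and Rouffort~\cite{ALR} for quantum hierarchies, and by Lacker, Shkolnikov and Zhang~\cite{LSZ} for McKean--Vlasov equations.

\vip
Second, as pointed out in~\cite{FM}, the known uniqueness results for~\eqref{le} would apply if $t\mapsto I(\mu_t)$ were bounded, whereas it is only integrable. The error made when mollifying~\eqref{le} in the entropy identity scales like $I^{3/2}$, which is too large. Our main observation is that this error is of order $1+I$ \emph{on the set where the mollified density is bounded}. This suffices to follow the evolution of $\int\beta(f_t)$ for convex functions $\beta$ which are affine at infinity, and thus of the mass lying above a given level. A maximum principle and a De Giorgi iteration then show that $f\in L^1_tL^\infty_v$ for a short time, so that~\cite{F} applies. The commutator argument is in the spirit of DiPerna and Lions~\cite{DL}. Truncations and De Giorgi iterations have been used for~\eqref{le} in~\cite{GGIV,GGL}, for solutions which are smooth or obtained by approximation. Finally, the decay of the Fisher information along~\eqref{me} turns short-time uniqueness into global uniqueness.

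\subsection{Plan of the paper}
Section~\ref{sec:fisher} deals with the Fisher information, and Section~\ref{sec:landau} collects basic facts on~\eqref{le}. In Section~\ref{sec:kac} we build solutions to the hierarchy from the Kac system. In Section~\ref{sec:sup} we represent any solution to the hierarchy by a random element of $\cS_T$. Section~\ref{sec:trunc} contains the truncation inequality, from which we deduce short-time uniqueness in Section~\ref{sec:local}. The three theorems are proved in Section~\ref{sec:end}.

\section{The Fisher information}\label{sec:fisher}

We first gather some general properties.

\begin{lemma}\label{pfish}
(a) The functional $I_n$ is convex and weakly lower semicontinuous, and $I_n(f^{\otimes n})=I(f)$. If $F^N$ is symmetric and $n\le N$, then $I_n(F^{N,n})\le I_N(F^N)$.

(b) If $n\ge2$ and $F\in\cP((\rr^3)^n)$ is symmetric, then $\langle F,|v_1-v_2|^{-2}\rangle\le I_n(F)$.

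(c) If $\bff$ is a consistent family with de Finetti measure $\pi$, then $\cI(\bff)=\int I(\mu)\pi(\dd\mu)$.
\end{lemma}

\begin{proof}
Point (a) is classical, see~\cite[Section~3]{HM}. By symmetry, $I_n(F)=4\int|\nabla_1\sqrt F|^2$. Thus (b) follows from Hardy's inequality
\begin{equation}\label{hardy}
\int_{\rr^3}\frac{u^2(v)}{|v-w|^2}\dd v\le4\int_{\rr^3}|\nabla u|^2,\qquad u\in H^1(\rr^3),\ w\in\rr^3,
\end{equation}
used in the variable $v_1$.

Point (c) is~\cite[Theorem~5.7]{HM}. We recall an argument which requires no moment. The inequality $\le$ follows from (a). Conversely, assume that $\cI(\bff)<\infty$, let $\mu\sim\pi$, and let $(V_i)_{i\ge1}$ be i.i.d.\ with law $\mu$ conditionally on $\mu$. The conditional law of $V_1$ given $V_2,\dots,V_n$ is $\nu_n=\E[\mu\,|\,V_2,\dots,V_n]$, and $I_n(f^n)=\E[I(\nu_n)]$ by disintegration. Since $\mu$ is a function of $(V_i)_{i\ge2}$, the martingale $\nu_n$ a.s.\ converges weakly to $\mu$. By lower semicontinuity and Fatou's lemma, $\E[I(\mu)]\le\cI(\bff)$.
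\end{proof}

The next lemma says how the Fisher information controls the coefficients of~\eqref{le}. Point (c) is a local form of the bound $G\le I$.

\begin{lemma}\label{coef}
Let $f\in\cP(\rr^3)$ with $I=I(f)<\infty$. Set $A=a*f$, $B=b*f$ and $G=|\cdot|^{-2}*f$. The following holds with a universal constant $C$.

(a) We have $\|\nabla f\|_1\le I^{1/2}$, $\|f\|_3\le CI$ and $\|G\|_2\le CI^{1/4}$. Pointwise, $G\le I$, $|A|\le CI^{1/2}$ and $|B|\le2G$.

(b) For all $v,w\in\rr^3$, $|A(v)-A(w)|\le C|v-w|(G(v)+G(w))$.

(c) For $\delta>0$, let $j_\delta(v)=\int_{|x-v|<4\delta}|\nabla f(x)|^2/f(x)\,\dd x$. If $|v-w|\le\delta$, then
$$
G(w)\le C\,G(v)+C\,j_\delta(v).
$$
\end{lemma}

\begin{proof}
The first two bounds of (a) are the Cauchy--Schwarz and Sobolev inequalities. By the Hardy--Littlewood--Sobolev inequality, $\|G\|_2\le C\|f\|_{6/5}\le C\|f\|_3^{1/4}$. The bound $G\le I$ is~\eqref{hardy}, and $|A|\le C|\cdot|^{-1}*f\le CG^{1/2}$. The bound on $B$ is clear.

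Point (b) follows from $|a(z)-a(z')|\le C|z-z'|(|z|^{-2}+|z'|^{-2})$. This is the mean value theorem when $2|z-z'|\le\max(|z|,|z'|)$, and follows from $|a(z)|\le C/|z|$ otherwise.

For (c), apply~\eqref{hardy} to $\chi\sqrt f$, where $\chi$ equals $1$ on the ball of center $w$ and radius $2\delta$, vanishes outside the concentric ball of radius $3\delta$, and satisfies $0\le\chi\le1$ and $|\nabla\chi|\le C/\delta$. We get
$$
\int_{|x-w|<2\delta}\frac{f(x)}{|x-w|^2}\dd x\le Cj_\delta(v)+\frac C{\delta^2}\int_{|x-v|<4\delta}f(x)\dd x\le Cj_\delta(v)+CG(v).
$$
If $|x-w|\ge2\delta$, then $|x-v|\le\frac32|x-w|$, so the rest of $G(w)$ is at most $\frac94G(v)$.
\end{proof}

We turn to the master equation. We use the following inequality, from which Guillen and Silvestre deduce~\cite[Theorem~1.1]{GS}. Let $Q$ be defined as $Q^\e_{12}$, with $\alpha_\e$ replaced by a smooth positive function $\alpha$ such that $r|\alpha'(r)|\le\sqrt{19}\,\alpha(r)$. If $F$ is a smooth, positive, rapidly decaying and symmetric function on $(\rr^3)^2$, then
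\begin{equation}\label{gs}
\int_{(\rr^3)^2}\Big(2\frac{\nabla F\cdot\nabla QF}F-\frac{|\nabla F|^2QF}{F^2}\Big)\le0.
\end{equation}
This applies to $\alpha_\e$, since $r|\alpha_\e'|\le3\alpha_\e$. The extension to $N$ particles below is due to Carrillo and Guo~\cite{CG}, see also~\cite{T1} and~\cite[Proposition~2.2]{FM}. We include the proof because we need general initial laws.

\begin{prop}\label{decay}
Let $N\ge2$, $\e\in(0,1]$, and let $F_0\in\cP((\rr^3)^N)$ be symmetric with $I_N(F_0)<\infty$. The law $F_t$ of the Kac system is symmetric and satisfies $I_N(F_t)\le I_N(F_0)$ for all $t\ge0$.
\end{prop}

\begin{proof}
We have $Q^\e_{ij}=\sum_{m=1}^3(Z^m_{ij})^2$, where
$$
Z^m_{ij}=\sqrt{\alpha_\e(|v_i-v_j|)}\,\big(e_m\times(v_i-v_j)\big)\cdot(\nabla_i-\nabla_j).
$$
These vector fields are divergence free, have bounded derivatives of all orders, and annihilate $\sum_\ell|v_\ell|^2$. Hence the diffusion is well defined, it is exchangeable, and its semigroup $P_t$ is symmetric for the Lebesgue measure, so that $F_t=P_tF_0$. Moreover $P_t(\Gamma h)=\Gamma P_th$, where $\Gamma$ is the standard Gaussian density.

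Assume first that $F_0=\Gamma h_0$ with $h_0\in C^\infty_b$ and $\inf h_0>0$. By differentiability of the stochastic flow, $P_th_0$ has the same properties, locally uniformly in time. We may therefore differentiate:
$$
N\frac{\dd}{\dd t}I_N(F_t)=\frac1{N-1}\sum_{i<j}\sum_{\ell=1}^N\int\Big(2\frac{\nabla_\ell F_t\cdot\nabla_\ell Q^\e_{ij}F_t}{F_t}-\frac{|\nabla_\ell F_t|^2Q^\e_{ij}F_t}{F_t^2}\Big).
$$
If $\ell\notin\{i,j\}$, then $\nabla_\ell$ commutes with $Z^m_{ij}$, and an integration by parts shows that the integral equals $-2\sum_m\int F_t|Z^m_{ij}\nabla_\ell\log F_t|^2\le0$. The terms $\ell=i$ and $\ell=j$ have a nonpositive sum, by~\eqref{gs} applied with the other variables frozen.

In general, multiply $\sqrt{F_0}$ by a radial cutoff, square, mollify with a radial kernel, normalize, and take a convex combination with $\Gamma$. This gives symmetric data of the above type, which converge to $F_0$ in $L^1$ and whose Fisher informations have upper limit at most $I_N(F_0)$. Since $P_t$ is a contraction of $L^1$, Lemma~\ref{pfish}-(a) concludes the proof.
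\end{proof}

\section{Reminder about the Landau equation}\label{sec:landau}

By~\eqref{bA} and dominated convergence, any weak solution satisfies~\eqref{wle} for all $\phi\in C^2_b(\rr^3)$. We will use the following result of Fournier~\cite{F}, where time is normalized differently.

\begin{thm}\label{fournier}
Let $f$ and $\tilde f$ be weak solutions to~\eqref{le} on $[0,T]$ with $f_0=\tilde f_0$. Assume that both have a bounded second moment on $[0,T]$ and belong to $L^1([0,T],L^\infty(\rr^3))$. Then $f=\tilde f$.
\end{thm}

For $f\in\cS_T$, we denote by $A_t,B_t,G_t$ the functions of Lemma~\ref{coef} associated with $f_t$. For $\mu\in\cP(\rr^3)$, we set
$$
\lambda(\mu)=\min_{|e|=1,\ c\in\rr}\int_{\rr^3}\langle w\rangle^{-3}(w\cdot e-c)^2\mu(\dd w).
$$
Up to normalization, this is the least eigenvalue of the covariance matrix of $\langle w\rangle^{-3}\mu(\dd w)$. So $\lambda$ is weakly continuous, and $\lambda(\mu)>0$ whenever $\mu$ has a density.

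\begin{lemma}\label{basic}
Let $f\in\cS_T$.

(a) The flux $J_t=A_t\nabla f_t-B_tf_t$ satisfies $\|J_t\|_1\le CI(f_t)$, and for $\phi\in C^2_b(\rr^3)$,
$$
\langle f_t,\phi\rangle=\langle f_0,\phi\rangle-\int_0^t\int_{\rr^3}J_s\cdot\nabla\phi\,\dd v\,\dd s.
$$

(b) If $k\ge0$ and $m_k(f_0)<\infty$, then $\sup_{t\in[0,T]}m_k(f_t)<\infty$.

(c) If $I(f_t)<\infty$, then $A_t(v)\xi\cdot\xi\ge\lambda(f_t)\jv^{-3}|\xi|^2$ for all $v,\xi\in\rr^3$.
\end{lemma}

\begin{proof}
When $I(f_t)<\infty$, Lemma~\ref{coef} shows that $f_t\in W^{1,1}$, that $A_t$ is bounded and Lipschitz with $\dv A_t=B_t$, and that $\|J_t\|_1\le CI(f_t)$. Hence
\begin{equation}\label{unsym}
\langle f_t^{\otimes2},\cA\phi\rangle=\int(A_t:D^2\phi+2B_t\cdot\nabla\phi)f_t=-\int J_t\cdot\nabla\phi,
\end{equation}
which gives (a).

The function $\phi_R=(\jv^{-k}+1/R)^{-1}$ belongs to $C^2_b$, and $|\nabla\phi_R|+|D^2\phi_R|\le C_k\phi_R$. By~\eqref{unsym} and Lemma~\ref{coef}-(a), $\frac{\dd}{\dd t}\langle f_t,\phi_R\rangle\le C_k(1+I(f_t))\langle f_t,\phi_R\rangle$. We get (b) from Gronwall's lemma by letting $R\to\infty$.

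For (c), choose a unit vector $e\perp\xi$. Since $|v-w|\le\jv\langle w\rangle$,
$$
a(v-w)\xi\cdot\xi=\frac{|(v-w)\times\xi|^2}{|v-w|^3}\ge\frac{(w\cdot e-v\cdot e)^2}{\jv^3\langle w\rangle^3}|\xi|^2,
$$
and we integrate against $f_t(\dd w)$.
\end{proof}

\section{From the Kac system to the hierarchy}\label{sec:kac}

The following compactness result is essentially that of~\cite{CG}.

\begin{prop}\label{comp}
Let $\e_N\to0$, let $\bff_0$ be a consistent family, and let $F^N_0$ be symmetric and satisfy~\eqref{hypN}. Put $L=\sup_NI_N(F^N_0)$. From any subsequence one can extract another one along which $F^{N,n}_t\to f^n_t$ in $L^1$ for all $n\ge1$ and all $t\in[0,T]$, where $(\bff_t)$ is a solution to~\eqref{lh} starting from $\bff_0$ and satisfying $\cI(\bff_t)\le L$ for all $t\in[0,T]$.
\end{prop}

\begin{proof}
By Proposition~\ref{decay} and Lemma~\ref{pfish}, for all $t\ge0$ and $N\ge n$,
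\begin{equation}\label{bN}
I_n(F^{N,n}_t)\le L\qquad\text{and}\qquad\langle F^{N,2}_t,|v_1-v_2|^{-2}\rangle\le L.
\end{equation}
Define $\cA_\e$ as $\cA$, with $a_\e$ and $b_\e=\dv a_\e=-2\alpha_\e(|z|)z$ in place of $a$ and $b$. It satisfies~\eqref{bA} uniformly in $\e$. For $\varphi$ as in Definition~\ref{dfh} and $N>n$, It\^o's formula and symmetry give
\begin{align*}
\frac{\dd}{\dd t}\langle F^{N,n}_t,\varphi\rangle=&\ \frac{N-n}{N-1}\sum_{i=1}^n\Big\langle F^{N,n+1}_t,\ \cA_{\e_N}\phi_i(v_i,v_{n+1})\prod_{\ell\ne i}\phi_\ell(v_\ell)\Big\rangle\\
&+\frac1{N-1}\sum_{1\le i<j\le n}\langle F^{N,n}_t,Q^{\e_N}_{ij}\varphi\rangle.
\end{align*}
Since $|Q^\e_{ij}\varphi|\le C_\varphi(1+|v_i-v_j|^{-2})$, the last line is $O(1/N)$ by~\eqref{bN}, and the whole right-hand side is bounded uniformly in $N$ and $t$.

The marginals are tight, by conservation of energy, and the functions $\varphi$ span a dense subspace of $C_0((\rr^3)^n)$. By Ascoli's theorem and a diagonal extraction, $F^{N,n}_t\to f^n_t$ weakly for all $n$ and $t$ along a subsequence. The limit is a weakly continuous path of consistent families, and $\cI(\bff_t)\le L$ by lower semicontinuity. As $\|\nabla F^{N,n}_t\|_1\le(nL)^{1/2}$, Rellich's theorem and tightness show that the convergence holds in $L^1$.

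Finally, fix $\eta>0$. On $\{|v-w|\ge\eta\}$, the function $\cA\phi_i$ is bounded, and $\cA_{\e_N}\phi_i\to\cA\phi_i$ uniformly. By~\eqref{bA} and~\eqref{bN}, the region $\{|v_i-v_{n+1}|<\eta\}$ contributes at most $C_\varphi L\eta$, for each $N$ as well as for the limit. Letting $N\to\infty$ and then $\eta\to0$ gives~\eqref{wlh}.
\end{proof}

\section{From the hierarchy to random solutions of the Landau equation}\label{sec:sup}

We need the superposition principle in $\rr^\nn$, endowed with the product topology. It is proved in~\cite[Theorem~7.1]{AT}.

\begin{thm}\label{at}
Let $c=(c_j)_{j\in\nn}:\rr^\nn\to\rr^\nn$ be Borel. Let $(\nu_t)_{t\in[0,T]}$ be a weakly continuous path in $\cP(\rr^\nn)$ such that $\int_0^T\langle\nu_t,|c_j|\rangle\dd t<\infty$ for each $j$. Assume that
\begin{equation}\label{ce}
\langle\nu_t,\Phi\rangle=\langle\nu_0,\Phi\rangle+\int_0^t\Big\langle\nu_s,\sum_jc_j\partial_j\Phi\Big\rangle\dd s,\qquad t\in[0,T],
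\end{equation}
for each $C^1_b$ function $\Phi$ of finitely many coordinates. Then there is a continuous $\rr^\nn$-valued process $(x_t)_{t\in[0,T]}$ such that $x_t\sim\nu_t$ for each $t$ and such that a.s., for all $j$ and $t$, $x_t^j=x_0^j+\int_0^tc_j(x_s)\dd s$.
\end{thm}

\begin{prop}\label{sup}
Let $(\bff_t)_{t\in[0,T]}$ be a solution to~\eqref{lh}. There is a random path $\mu$, a.s.\ in $\cS_T$, such that for all $t\in[0,T]$ and $n\ge1$,
$$
f^n_t=\E[\mu_t^{\otimes n}]\qquad\text{and}\qquad\E[I(\mu_t)]=\cI(\bff_t).
$$
\end{prop}

\begin{proof}
Let $\pi_t$ be the de Finetti measure of $\bff_t$.

\vip
{\it Step 1.} Let $(\phi_j)_{j\in\nn}$ be dense in $C^2_c(\rr^3)$ for the $C^2_b$ norm. Let $\cM$ be the set of subprobability measures on $\rr^3$, which is compact for the vague topology. We set $I=\infty$ on $\cM\setminus\cP(\rr^3)$. The map $X(\mu)=(\langle\mu,\phi_j\rangle)_{j}$ is a homeomorphism from $\cM$ onto a compact subset of $\rr^\nn$. Let $\nu_t$ be the image of $\pi_t$ by $X$. Define the Borel field $c$ by
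$$
c_j(X(\mu))=\langle\mu^{\otimes2},\cA\phi_j\rangle\quad\text{if }I(\mu)<\infty,
$$
and by $c=0$ at all other points. By~\eqref{bA} and Lemma~\ref{pfish}-(b), $|c_j(X(\mu))|\le C_j(1+I(\mu))$. Thus $\int_0^T\langle\nu_t,|c_j|\rangle\dd t<\infty$ by Lemma~\ref{pfish}-(c) and~\eqref{cond}.

For a monomial $\Phi(x)=x^{j_1}\cdots x^{j_n}$, equation~\eqref{ce} is exactly~\eqref{wlh} with $\varphi=\phi_{j_1}\otimes\dots\otimes\phi_{j_n}$. Each coordinate is bounded on $X(\cM)$, and polynomials are dense in $C^1$ on cubes. Hence~\eqref{ce} holds for all the required $\Phi$, and $t\mapsto\nu_t$ is weakly continuous.

\vip
{\it Step 2.} Let $(x_t)$ be given by Theorem~\ref{at}. Almost surely, $x_t\in X(\cM)$ for all rational $t$, hence for all $t$. So $\mu_t=X^{-1}(x_t)$ is a vaguely continuous path in $\cM$, with $\mu_t\sim\pi_t$ for each $t$. This gives the two identities of the statement, by Lemma~\ref{pfish}-(c). By~\eqref{cond} and Fubini's theorem, $\int_0^TI(\mu_t)\dd t<\infty$ a.s.

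Consequently $\mu$ a.s.\ satisfies~\eqref{wle} for all $t$ and all $\phi_j$, and then for all $\phi\in C^2_c$ by~\eqref{bA}. Take $\phi=\chi(\cdot/R)$, with $\chi\in C^2_c$ and $\chi(0)=1$, and let $R\to\infty$. Since $\|D^2\phi\|_\infty\le CR^{-2}$, we find that $\mu_t(\rr^3)=\mu_0(\rr^3)=1$ for all $t$. Thus $\mu$ is weakly continuous in $\cP(\rr^3)$, and $\mu\in\cS_T$.
\end{proof}

\section{A truncation inequality}\label{sec:trunc}

This section contains the main estimate. The shift $\Lambda t$ below compensates for the reaction term $8\pi f^2$ in the nondivergence form $\partial_tf=A:D^2f+8\pi f^2$ of~\eqref{le}.

\begin{prop}\label{trunc}
Let $f\in\cS_T$ and $M>0$. Set $\Lambda=8\pi M^2$ and $u_t=f_t-\Lambda t$. Let $0\le s\le t\le T\wedge(16\pi M)^{-1}$ be such that $f_s$ and $f_t$ have densities. For any convex $\beta\in C^2(\rr)$ which vanishes on $(-\infty,0]$ and is affine on $[M/2,\infty)$,
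\begin{equation}\label{tr1}
\int_{\rr^3}\beta(u_t)+\int_s^t\int_{\rr^3}\beta''(u_r)A_r\nabla f_r\cdot\nabla f_r\,\dd v\,\dd r\le2\int_{\rr^3}\beta(u_s).
\end{equation}
Moreover, for any $\ell\in[0,M/2)$,
\begin{equation}\label{tr2}
\int_{\rr^3}(u_t-\ell)_+\le2\int_{\rr^3}(u_s-\ell)_+.
\end{equation}
\end{prop}

\begin{proof}
Inequality~\eqref{tr2} follows from~\eqref{tr1} by monotone approximation. For $r\in[s,t]$, set $\beta_r(x)=\beta(x-\Lambda r)$. As $\Lambda r\le M/2$, we have $\beta_r(0)=\beta_r'(0)=0$, and $\beta_r''$ is supported in $[0,M]$. The constants below may depend on $\beta$ and $M$, but not on $r$ or $\e$.

\vip
{\it Step 1: mollification.} Let $\rho(x)=c\langle x\rangle^{-5}$ be a probability density on $\rr^3$, and let $\rho_\e=\e^{-3}\rho(\cdot/\e)$ for $\e\in(0,1]$. We choose a kernel with polynomial tails in order to have
\begin{equation}\label{rho}
|\nabla\rho_\e(x)|\le\frac{5\rho_\e(x)}{\max(\e,|x|)}.
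\end{equation}
Put $g_r=f_r*\rho_\e$. By Lemma~\ref{basic}-(a), $r\mapsto g_r$ is absolutely continuous in $L^1$, with $\partial_rg_r=\dv(J_r*\rho_\e)$. Setting $R_r=J_r*\rho_\e-A_r\nabla g_r$, the chain rule and an integration by parts give
\begin{align}\label{moll}
\int\beta_t(g_t)+\int_s^t\!\!\int\beta_r''(g_r)A_r\nabla g_r\cdot\nabla g_r\,\dd v\dd r
=&\int\beta_s(g_s)-\Lambda\int_s^t\!\!\int\beta_r'(g_r)\,\dd v\dd r\\
&-\int_s^t\!\!\int\beta_r''(g_r)\nabla g_r\cdot R_r\,\dd v\dd r.\notag
\end{align}
In Steps 2 and 3, we fix $r$ such that $I=I(f_r)<\infty$, and we drop the index $r$ from $f,g,A,B,G,J,R$.

\vip
{\it Step 2: a uniform bound on the commutator.} We show that
\begin{equation}\label{key}
\int_{\{g\le M\}}|\nabla g|\,|R|\,\dd v\le C(1+I).
\end{equation}
Integrating by parts in $(A\nabla f)*\rho_\e$ and using that $\dv A=B$, we find
$$
R(v)=\int_{\rr^3}\big(A(w)-A(v)\big)\nabla\rho_\e(v-w)f(w)\,\dd w-2\big[(Bf)*\rho_\e\big](v).
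$$
By~\eqref{rho} and Lemma~\ref{coef}-(a)-(b),
\begin{equation}\label{R1}
|R(v)|\le C\int_{\rr^3}\big(G(v)+G(w)\big)\rho_\e(v-w)f(w)\,\dd w.
\end{equation}
Let $\delta=\sqrt\e$. We bound $G(w)$ by Lemma~\ref{coef}-(c) when $|v-w|\le\delta$, and by $I$ otherwise. This yields
\begin{equation}\label{R2}
|R|\le Cg\,G+Cg\,j_\delta+CI\,f*\big(\rho_\e\indiq_{\{|\cdot|>\delta\}}\big).
\end{equation}
We have two bounds for $\nabla g$ on $\{g\le M\}$. By convexity and translation invariance of the Fisher information, $I(g)\le I$, so that $\int_{\{g\le M\}}|\nabla g|^2\le MI$. By~\eqref{rho}, $|\nabla g|\le5g/\e\le5M/\e$ on this set. We use the first bound for the first term of~\eqref{R2}, and the second bound for the two other terms:
$$
\int_{\{g\le M\}}|\nabla g||R|\le CI^{1/2}\|G\|_2+\frac C\e\int j_\delta+\frac{CI}\e\int_{|x|>\delta}\rho_\e(x)\dd x.
$$
Now $\|G\|_2\le CI^{1/4}$. By Fubini's theorem, $\int j_\delta=C\delta^3I=C\e^{3/2}I$. Finally $\int_{|x|>\delta}\rho_\e\le C(\e/\delta)^2=C\e$. This proves~\eqref{key}.

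\vip
{\it Step 3: the limit at fixed time.} As $\e\to0$, we have $g\to f$ in $W^{1,1}$ and $J*\rho_\e\to J$ in $L^1$. Since $A$ is bounded, $R\to-Bf$ in $L^1$. By~\eqref{R1}, $|R|\le CIg$. Hence $\beta_r''(g)R$ is bounded uniformly in $\e$, and it converges in measure to $-\beta_r''(f)Bf$. As $\nabla g\to\nabla f$ in $L^1$, we deduce that
$$
-\int\beta_r''(g)\nabla g\cdot R\ \longrightarrow\ \int f\beta_r''(f)\nabla f\cdot B=\int\nabla\Theta_r(f)\cdot B=8\pi\int f\,\Theta_r(f),
$$
where
$$
\Theta_r(x)=\int_0^xy\beta_r''(y)\dd y=x\beta_r'(x)-\beta_r(x).
$$
The last integration by parts is valid because $\Theta_r(f)\in W^{1,1}\cap L^\infty$, $B\in L^\infty$ and $\dv B=-8\pi f\in L^1$.

\vip
{\it Step 4: conclusion.} We let $\e\to0$ in~\eqref{moll}. The functions $\beta_r$ and $\beta'_r$ are uniformly Lipschitz and vanish at $0$, so the terms involving them converge. We use Fatou's lemma for the nonnegative term on the left. For the last term, we use Step~3 and dominated convergence in $r$, which is allowed by~\eqref{key} since $r\mapsto I(f_r)$ is integrable. Set $Z(r)=\int\beta_r(f_r)$ and $D(r)=\int\beta_r''(f_r)A_r\nabla f_r\cdot\nabla f_r$. We obtain
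$$
Z(t)+\int_s^tD(r)\dd r\le Z(s)+\int_s^t\int\big(8\pi f_r\Theta_r(f_r)-\Lambda\beta_r'(f_r)\big)\dd v\,\dd r.
$$
Since $\beta_r''$ is supported in $[0,M]$, we have $\Theta_r\le M\beta_r'$. Thus, for $x\ge0$,
$$
x\Theta_r(x)\le Mx\beta_r'(x)=M\beta_r(x)+M\Theta_r(x)\le M\beta_r(x)+M^2\beta_r'(x).
$$
By our choice of $\Lambda$,
$$
Z(t)+\int_s^tD(r)\dd r\le Z(s)+8\pi M\int_s^tZ(r)\dd r.
$$
The same holds with $t$ replaced by a.e.\ $t'\in[s,t]$, and $Z$ is bounded. By Gronwall's lemma, the left-hand side is at most $e^{8\pi M(t-s)}Z(s)\le e^{1/2}Z(s)\le2Z(s)$.
\end{proof}

\section{Boundedness and short-time uniqueness}\label{sec:local}

If $f\in\cS_T$, then $f_t$ has a density for a.e.\ $t$. Since the $L^\infty$ norm is weakly lower semicontinuous, it suffices to prove the two bounds below at such times. We start with a maximum principle.

\begin{lemma}\label{max}
Let $f\in\cS_T$ with $\|f_0\|_\infty\le K$. Then $\|f_t\|_\infty\le3K$ for all $t\le T\wedge(64\pi K)^{-1}$.
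\end{lemma}

\begin{proof}
We use~\eqref{tr2} with $M=4K$, $\ell=K$ and $s=0$. It gives $f_t\le K+\Lambda t\le K+M/2$.
\end{proof}

For unbounded data, we also use the dissipation in~\eqref{tr1}.

\begin{lemma}\label{dg}
Let $k>12$, $\kappa=3k/(4k-12)$ and $L>0$. There are $C,t_0>0$, depending only on $k$ and $L$, with the following property. If $f\in\cS_T$ satisfies
$$
I(f_0)+\int_0^TI(f_s)\dd s+\sup_{s\in[0,T]}\Big[m_k(f_s)+\frac1{\lambda(f_s)}\Big]\le L,
$$
then $\|f_t\|_\infty\le Ct^{-\kappa}$ for all $t\in(0,T\wedge t_0]$.
\end{lemma}

\begin{proof}
All constants depend only on $k$ and $L$. Put $\theta=k/(k+6)$, so that $\theta\in(2/3,1)$ and $\kappa=3\theta/(6\theta-2)<1$. Fix $t\in(0,T\wedge1]$ such that $f_t$ has a density. Let $K=C_0t^{-\kappa}$ and $M=4K$, where $C_0$ is chosen in Step~3. Since $\kappa<1$, there is $t_0\in(0,1]$, depending on $C_0$ and $k$, such that $t\le(16\pi M)^{-1}$ whenever $t\le t_0$. We assume that $t\le t_0$, and we define $\Lambda$ and $u$ as in Proposition~\ref{trunc}. For $n\ge0$, set
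$$
\ell_n=K(2-2^{-n}),\qquad h_n=\ell_{n+1}-\ell_n=K2^{-n-1},\qquad d_n=t2^{-n-1}.
$$
We will choose times $s_0=0$ and $s_{n+1}\in(s_n,s_n+d_n)$ at which $I(f_{s_n})<\infty$, so that all the $s_n$ are smaller than $t$. Our goal is to show that
$$
Y_n=\int_{\rr^3}(u_{s_n}-\ell_n)_+
$$
tends to $0$. Assume that $s_n$ has been chosen.

\vip
{\it Step 1: the size of the next level set.} Let $E_r=\{u_r\ge\ell_{n+1}\}$ and $\omega(r)=\int_{E_r}\jv^{-9}\dd v$. We claim that
\begin{equation}\label{om}
h_n\int_{s_n}^t\omega(r)^{1/3}\dd r\le CY_n.
\end{equation}
Fix a nonnegative $\psi\in C_c((0,1))$ with $\int\psi^2=1$. Define $\beta$ by $\beta(0)=\beta'(0)=0$ and $\beta''(x)=h_n^{-1}\psi^2((x-\ell_n)/h_n)$. It is admissible in Proposition~\ref{trunc}, and $\beta(x)\le(x-\ell_n)_+$. Set
$$
W_r=\int_{-\infty}^{u_r}\sqrt{\beta''(x)}\,\dd x .
$$
For a.e.\ $r$, we have $W_r\in H^1(\rr^3)$ and $|\nabla W_r|^2=\beta''(u_r)|\nabla f_r|^2$. Moreover $W_r^2\le(u_r-\ell_n)_+$ by the Cauchy--Schwarz inequality, and $W_r=(\int\psi)\sqrt{h_n}$ on $E_r$. By the Sobolev inequality,
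$$
h_n\,\omega(r)^{1/3}\le C\|\jv^{-3/2}W_r\|_6^2\le C\int\jv^{-3}\beta''(u_r)|\nabla f_r|^2+C\int(u_r-\ell_n)_+.
$$
We integrate over $[s_n,t]$. The first term is controlled by Lemma~\ref{basic}-(c) and~\eqref{tr1}, and the second one by~\eqref{tr2}. This gives~\eqref{om}.

\vip
{\it Step 2: the recursion.} For any $\varrho>0$, H\"older's inequality and Lemma~\ref{coef}-(a) give
$$
\int_{E_r}f_r\le\|f_r\|_3\,\big|E_r\cap\{\jv\le\varrho\}\big|^{2/3}+L\varrho^{-k}\le CI(f_r)\,\varrho^6\omega(r)^{2/3}+L\varrho^{-k}.
$$
Optimizing in $\varrho$, we get
\begin{equation}\label{mass}
\int_{\rr^3}(u_r-\ell_{n+1})_+\le\int_{E_r}f_r\le C\big(I(f_r)\,\omega(r)^{2/3}\big)^\theta.
\end{equation}
By Markov's inequality and~\eqref{om}, there is $s_{n+1}\in(s_n,s_n+d_n)$ such that
$$
I(f_{s_{n+1}})\le\frac{3L}{d_n}\qquad\text{and}\qquad\omega(s_{n+1})^{1/3}\le\frac{CY_n}{h_nd_n}.
$$
With this choice, \eqref{mass} yields
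\begin{equation}\label{rec}
Y_{n+1}\le C\big(d_n^{-3}h_n^{-2}Y_n^2\big)^\theta\le C_1\,32^n\,(t^3K^2)^{-\theta}\,Y_n^{2\theta}.
\end{equation}

\vip
{\it Step 3: conclusion.} Put $\eta=2\theta-1>0$. By induction, \eqref{rec} implies that $Y_n\le32^{-n/\eta}Y_0$, provided that
\begin{equation}\label{small}
C_1(t^3K^2)^{-\theta}Y_0^\eta\le32^{-1/\eta}.
\end{equation}
But $Y_0=\int(f_0-K)_+\le K^{-2}\|f_0\|_3^3\le CK^{-2}$. So the left-hand side of~\eqref{small} is at most $Ct^{-3\theta}K^{2-6\theta}=CC_0^{2-6\theta}$, and~\eqref{small} holds if $C_0$ is large enough. By~\eqref{tr2},
$$
\int_{\rr^3}(u_t-2K)_+\le\int_{\rr^3}(u_t-\ell_n)_+\le2Y_n\to0.
$$
Hence $f_t\le2K+\Lambda t\le4K$.
\end{proof}

\begin{prop}\label{loc}
Let $f,\tilde f\in\cS_T$ start from the same $f_0$, with $I(f_0)+m_k(f_0)<\infty$ for some $k>12$. Then $f=\tilde f$ on $[0,\tau]$ for some $\tau>0$.
\end{prop}

\begin{proof}
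The moments of order $k$ of both solutions are bounded, by Lemma~\ref{basic}-(b). Since $\lambda$ is weakly continuous and $\lambda(f_0)>0$, both solutions satisfy the assumptions of Lemma~\ref{dg} on a short interval. As $\kappa<1$, they belong to $L^1([0,\tau],L^\infty(\rr^3))$ for some $\tau>0$, and Theorem~\ref{fournier} applies.
\end{proof}

\section{Well-posedness of the hierarchy}\label{sec:end}

It remains to pass from short times to all times. This is where we use the decay of the Fisher information along the master equation.

\begin{proof}[Proof of Theorem~\ref{pde}, except for~\eqref{rep}]
Apply Proposition~\ref{comp} with $F^N_0=f_0^{\otimes N}$, and then Proposition~\ref{sup}. We obtain a random path $\mu\in\cS_T$ such that $\mu_0=f_0$ a.s.\ and
\begin{equation}\label{EI}
\E[I(\mu_t)]\le I(f_0)\qquad\text{for all }t\in[0,T].
\end{equation}
In particular, $\cS_T$ contains a solution starting from $f_0$. Let $f$ be any such solution, and consider the random time
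$$
\tau=\sup\{t\in[0,T]:\ \mu=f\text{ on }[0,t]\}.
$$
By continuity, $\mu_\tau=f_\tau$, and $m_k(f_\tau)<\infty$ by Lemma~\ref{basic}-(b). Proposition~\ref{loc}, applied from time $\tau$, shows that
\begin{equation}\label{split}
\tau<T\quad\text{implies}\quad I(f_\tau)=\infty.
\end{equation}
On the other hand, \eqref{EI} shows that
\begin{equation}\label{IP}
I(f_t)\le\frac{I(f_0)}{\PP(\tau\ge t)}\qquad\text{whenever }\PP(\tau\ge t)>0.
\end{equation}
Let $\tau^*$ be the essential supremum of $\tau$. By~\eqref{IP}, $I(f_t)<\infty$ for every $t<\tau^*$. By~\eqref{split}, $\tau$ cannot be smaller than $\tau^*$, so $\tau=\tau^*$ a.s. Then~\eqref{IP} gives $I(f_{\tau^*})\le I(f_0)$, and $\tau^*=T$ by~\eqref{split} again.

Thus $\mu=f$ a.s. Since $f$ was arbitrary, it is unique, and $I(f_t)\le I(f_0)$ for all $t$. Applying this from any initial time, we see that $t\mapsto I(f_t)$ is nonincreasing. Each $f_t$ has a density, so the continuous function $t\mapsto\lambda(f_t)$ is bounded below on $[0,T]$. We may therefore use Lemma~\ref{dg} from any initial time, with the same value of $L$. This shows that $t^\kappa\|f_t\|_\infty$ is bounded on $(0,T]$.
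\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} and of~\eqref{rep}]
The set of all $f\in\cS_T$ with $I(f_0)+m_k(f_0)<\infty$ is a Borel subset of $C([0,T],\cP(\rr^3))$. On this set, the continuous map $f\mapsto f_0$ is injective. By the Lusin--Souslin theorem, $S_t$ is Borel.

A solution to~\eqref{lh} starting from $\bff_0$ exists, by Proposition~\ref{comp} with $F^N_0=f^N_0$. Let $(\bff_t)$ be any solution, and let $\mu$ be given by Proposition~\ref{sup}. Then $\mu_0\sim\pi_0$ and
$$
\E[I(\mu_0)+m_k(\mu_0)]=\cI(\bff_0)+m_k(f_0^1)<\infty.
$$
By the part of Theorem~\ref{pde} already proved, a.s., $\mu_t=S_t\mu_0$ for all $t$, and $t\mapsto I(\mu_t)$ is nonincreasing. The first fact gives~\eqref{rep}, hence uniqueness. The second one shows that $\cI(\bff_t)=\E[I(\mu_t)]$ is nonincreasing. This proves (i). Point (ii) follows from Proposition~\ref{comp}, because all the limit points coincide by (i).
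\end{proof}

\begin{proof}[Proof of Theorem~\ref{ws}]
Let $\mu$ be given by Proposition~\ref{sup}, so that $\mu_0=g_0$ a.s. Let $K=\sup_{t\le T}\|g_t\|_\infty$ and $h=(64\pi K)^{-1}$. Assume that $\mu_s=g_s$ for some $s<T$. On $[s,(s+h)\wedge T]$, the path $\mu$ is bounded by Lemma~\ref{max}, and has a bounded second moment by Lemma~\ref{basic}-(b). By Theorem~\ref{fournier}, it equals $g$ on this interval. After finitely many steps, $\mu=g$ on $[0,T]$ a.s., and therefore $f^n_t=\E[\mu_t^{\otimes n}]=g_t^{\otimes n}$.
\end{proof}

\end{document}
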